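# Exponential ergodicity with distribution-dependent noise: a proof by one coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Li and Mu proved exponential ergodicity in the $L^1$-Wasserstein distance for McKean–Vlasov equations with partially dissipative drift and law-dependent diffusion coefficient. Their proof uses three couplings and the invariant measures of a family of frozen equations. We give a proof with one coupling and no auxiliary invariant measures. It yields the stronger statement that any two solutions approach each other exponentially fast, with explicit constants.

## 1. The theorem

Let $\mathcal P_1$ be the set of probability measures on $\mathbb R^d$ with finite first moment. It is complete for the $L^1$-Wasserstein distance $W$. Write $\mathcal L(X)$ for the law of $X$ and $\|\cdot\|$ for the Hilbert–Schmidt norm.

Consider the McKean–Vlasov equation with drift $b(x,\mu)$ and diffusion coefficient $\sigma(x,\mu)$, where $\sigma\sigma^*=\alpha I+\hat\sigma\hat\sigma^*$ for some $\alpha>0$. The laws of solutions depend on $\sigma$ only through $\sigma\sigma^*$. So, as in [HLM], we write the equation as
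$$
dX_t=b(X_t,\mathcal L(X_t))\,dt+\hat\sigma(X_t,\mathcal L(X_t))\,dB_t+\sqrt\alpha\,dB'_t, \tag{1}
$$
where $B,B'$ are independent $d$-dimensional Brownian motions. A *flow* is a continuous map from time into $\mathcal P_1$. The marginal laws of a solution are required to form a flow. We denote by $P_t^*\mu$ the law of $X_t$ when $\mathcal L(X_0)=\mu$.

We assume the following, with constants $K,\kappa\ge0$ and $C_1,C_2>0$.

**(H1)** On $\mathbb R^d\times\mathcal P_1$, the map $b$ is continuous and $\hat\sigma$ is Lipschitz.

**(H2)** There is a continuous $\phi:[0,\infty)\to\mathbb R$ with $\phi(r)\le Kr$ such that, for all $x,y,\mu,\nu$,
$$
\langle b(x,\mu)-b(y,\nu),x-y\rangle+\tfrac12\|\hat\sigma(x,\mu)-\hat\sigma(y,\nu)\|^2
\le \phi(|x-y|)\,|x-y|+\kappa W(\mu,\nu)^2 .
$$

**(H3)** The function
$$
\psi(r)=\int_0^r e^{-\frac1{2\alpha}\int_0^u\phi}\int_u^\infty s\,e^{\frac1{2\alpha}\int_0^s\phi}\,ds\,du
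$$
satisfies $C_1r\le\psi(r)\le C_2r$ and $\psi''\le0$.

These are the hypotheses of the main theorem of Huang, Li and Mu [HLM, Theorem 3.1], without their growth condition (A1)(ii), which we do not need. Their theorem says that, for $\kappa$ below some positive threshold, (1) has a unique invariant law $\mu^*\in\mathcal P_1$, and there are $c,\gamma>0$ with
$$
W(P_t^*\mu,\mu^*)\le c\,e^{-\gamma t}\,W(\mu,\mu^*),\qquad t\ge0,\ \mu\in\mathcal P_1. \tag{2}
$$

Put
$$
A=\frac{C_2}{C_1},\qquad \lambda=\frac{2\alpha}{C_2},\qquad
\delta_0=\frac{\lambda^2}{8A^2(K+\lambda)},\qquad q=\sqrt{\kappa/\delta_0}.
$$

**Theorem 1.** *Assume (H1)–(H3) and $\kappa<\delta_0$. Then (1) has a solution, unique in law, for each initial law in $\mathcal P_1$, and*
$$
W(P_t^*\mu,P_t^*\nu)\le\frac{A}{\sqrt{1-q}}\;e^{-(1-q)\lambda t/2}\;W(\mu,\nu),\qquad t\ge0,\ \mu,\nu\in\mathcal P_1. \tag{3}
$$
*There is a unique invariant law $\mu^*\in\mathcal P_1$, and (2) holds with the constants in (3).*

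### Previous results

For noise that does not depend on the law, contraction in $W$ was proved by Eberle, Guillin and Zimmer [EGZ] in the additive case and by Wang [W] in the multiplicative case. For law-dependent noise, Zhang [Z] obtained exponential convergence from Dirac initial laws, and [HLM] treats all initial laws in $\mathcal P_1$. The related work of Huang [H] on particle systems, and the recent framework of Hua, Wang and Xie [HWX], handle law-dependent noise through Hessian bounds for a linear semigroup. Such bounds are not among the hypotheses here, where $b$ is only continuous.

To my knowledge, the proof in [HLM] is the only previous one in this generality. It quotes well-posedness and then has five steps:

1. A reflection coupling gives contraction when the measure argument is frozen at some $\mu$.
2. A Cauchy-sequence argument constructs the invariant law $\Gamma(\mu)$ of each frozen equation.
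3. A synchronous coupling compares two frozen equations.
4. Another synchronous coupling compares the nonlinear equation with a frozen one.
5. An abstract criterion [HLM, Theorem 2.1] turns these estimates into a fixed point of $\Gamma$ and convergence to it.

The reason for this route is that Itô's formula for $|X-Y|$ produces the singular term $\kappa W^2/|X-Y|$ when the diffusion coefficients of $X$ and $Y$ differ. Both [HLM] and [H] remark that asymptotic reflection coupling therefore "seems unavailable".

### What is new

We show that this coupling does work, and that it gives the whole theorem. Make the cost quadratic below the scale $\varepsilon$ at which reflection is switched off. The total error is then of order $\varepsilon+\kappa W^2/\varepsilon$. Optimizing in $\varepsilon$, instead of sending it to zero, leaves an error of order $\sqrt\kappa\,W$, which Gronwall's lemma absorbs.

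This computation is about as long as step 1 alone. Steps 2–5 are replaced by the few lines of Section 3, which also give well-posedness. The two-solution estimate (3) and the closed formula for $\delta_0$ are not in [HLM].

The ingredients are known. Reflection coupling is due to Lindvall and Rogers [LR]. For concave costs see [CW, E], and for reflecting only an additive part of the noise see [PW]. The interpolation between reflection and synchronous coupling is taken from [E, EGZ]. Cheng, Yin, Bartlett and Jordan [CYBJ] combined reflection away from the diagonal with a cost smoothed at a positive scale, to bound discretization errors under state-dependent noise. Lemma 2 uses the same idea, with a tangent-line smoothing that reduces the calculation to one dimension.

### Tools

Besides basic stochastic calculus, we use two textbook facts.

**(F1)** Consider an ordinary SDE whose coefficients are continuous in $(t,x)$. Suppose that, uniformly in $t$, the diffusion coefficient is Lipschitz in $x$ and the drift $\beta$ satisfies $\langle\beta(t,x)-\beta(t,y),x-y\rangle\le L|x-y|^2$. Then there is a unique global strong solution, and uniqueness in law holds [PR, Theorem 3.1.1 and Appendix E]. The usual moment estimate, conditional on $X_0$, gives $\mathbb E\sup_{t\le T}|X_t|\le C_T(1+\mathbb E|X_0|)$. So the marginal laws form a flow when $\mathbb E|X_0|<\infty$.

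**(F2)** Itô's formula for a continuous real semimartingale holds for every $C^1$ function whose derivative is locally absolutely continuous [KS, Section 3.7].

## 2. The coupling estimate

For a flow $m$, let $Q_t^m\mu$ be the law at time $t$ of the solution of the ordinary SDE
$$
dX_t=b(X_t,m_t)\,dt+\hat\sigma(X_t,m_t)\,dB_t+\sqrt\alpha\,dB'_t,\qquad \mathcal L(X_0)=\mu. \tag{4}
$$
Fact (F1) applies to (4), by (H1) and by (H2) with equal measures.

**Lemma 2.** *Assume (H1)–(H3). For all flows $m,n$, all $\mu,\nu\in\mathcal P_1$ and all $t\ge0$,*
$$
W(Q_t^m\mu,Q_t^n\nu)\le Ae^{-\lambda t}W(\mu,\nu)+q\sqrt{J_t},
\qquad J_t:=\lambda\int_0^te^{-\lambda(t-s)}W(m_s,n_s)^2\,ds .
$$

*Proof.* Differentiating $\psi$ and using (H3) gives
$$
0\le\psi'\le\psi'(0)\le C_2,\qquad 2\alpha\psi''(r)+\phi(r)\psi'(r)=-2\alpha r\le-\lambda\psi(r). \tag{5}
$$
Fix any $\varepsilon>0$.

**The cost.** The function $u\mapsto\psi(\sqrt u)$ is increasing and concave. Let $h$ equal this function for $u\ge\varepsilon^2$, and equal its tangent line at $\varepsilon^2$ for $u\le\varepsilon^2$. Then $h$ is increasing and concave, and (F2) applies to it, with the convention $h''(\varepsilon^2)=0$. Put $f(r)=h(r^2)$, that is,
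$$
f(r)=\psi(r)\quad(r\ge\varepsilon),\qquad
f(r)=\psi(\varepsilon)+\frac{\psi'(\varepsilon)}{2\varepsilon}(r^2-\varepsilon^2)\quad(0\le r\le\varepsilon).
$$
A concave function lies below its tangents, so $f\ge\psi$. Hence
$$
C_1r\le f(r)\le C_2\max(r,\varepsilon),\qquad 0\le f'\le C_2,\qquad 0\le 2h'\le C_2/\varepsilon. \tag{6}
$$

**The coupling.** Choose Lipschitz functions $\rho,\bar\rho:[0,\infty)\to[0,1]$ with $\rho^2+\bar\rho^2=1$, such that $\rho=0$ on $[0,\varepsilon]$ and $\rho=1$ on $[2\varepsilon,\infty)$. For example, take the sine and cosine of a piecewise linear angle.

Let $B,U,V$ be independent $d$-dimensional Brownian motions. Independently of them, let $(X_0,Y_0)$ be an optimal coupling of $\mu$ and $\nu$. Solve
$$
\begin{aligned}
dX&=b(X,m_t)\,dt+\hat\sigma(X,m_t)\,dB+\sqrt\alpha\,\big(\bar\rho\,dU+\rho\,dV\big),\\
dY&=b(Y,n_t)\,dt+\hat\sigma(Y,n_t)\,dB+\sqrt\alpha\,\big(\bar\rho\,dU+\rho\,(I-2\Pi)\,dV\big).
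\end{aligned}
$$
Here $Z=X-Y$, the functions $\rho,\bar\rho$ are evaluated at $r=|Z|$, and $\Pi=ZZ^*/r^2$, with $\Pi=0$ when $Z=0$.

Since $\rho$ vanishes near $0$, the diffusion coefficient of the pair is Lipschitz, so (F1) gives a solution. The matrix $I-2\Pi$ is orthogonal. By Lévy's characterization, each of the two noises multiplying $\sqrt\alpha$ forms, together with $B$, a $2d$-dimensional Brownian motion. Therefore $X_t$ has law $Q_t^m\mu$ and $Y_t$ has law $Q_t^n\nu$, whatever the value of $\varepsilon$.

**Itô's formula.** Write $v_t=W(m_t,n_t)$. Let $\Delta b$ and $\Delta\hat\sigma$ be the differences of the coefficients of $X$ and $Y$. Then $dZ=\Delta b\,dt+\Delta\hat\sigma\,dB+2\sqrt\alpha\,\rho\,\Pi\,dV$, so
$$
\begin{aligned}
d(r^2)&=\big(2\langle Z,\Delta b\rangle+\|\Delta\hat\sigma\|^2+4\alpha\rho^2\big)\,dt+dM,\\
dM&=2\langle Z,\Delta\hat\sigma\,dB\rangle+4\sqrt\alpha\,\rho\,\langle Z,dV\rangle .
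\end{aligned}
$$
As $B$ and $V$ are independent, $d\langle M\rangle\ge16\alpha\rho^2r^2\,dt$. By (H2), and because $h'\ge0\ge h''$, the drift $D_t$ of $f(r_t)=h(r_t^2)$ satisfies
$$
\begin{aligned}
D&\le h'(r^2)\big(2r\phi(r)+2\kappa v^2+4\alpha\rho^2\big)+8\alpha\rho^2r^2h''(r^2)\\
&=\phi(r)f'(r)+2\alpha\rho^2\psi''(r)+2\kappa v^2h'(r^2).
\end{aligned}
$$
The equality holds because $\rho\ne0$ forces $r>\varepsilon$, and there $2h'(r^2)+4r^2h''(r^2)=\psi''(r)$.

Consider the quantity $\phi f'+2\alpha\rho^2\psi''+\lambda f$.

- If $r\ge2\varepsilon$, then $\rho=1$ and $f=\psi$, so it is at most $0$ by (5).
- If $r<2\varepsilon$, it is at most $2C_2(K+\lambda)\varepsilon$, by $\phi(r)\le Kr$, $\psi''\le0$ and (6).

With the last bound in (6), both cases give
$$
D_t+\lambda f(r_t)\le C_2\Big(2(K+\lambda)\varepsilon+\frac{\kappa v_t^2}{\varepsilon}\Big).
$$

**The choice of $\varepsilon$.** Apply this bound to $e^{\lambda t}f(r_t)\ge0$, localize the martingale part, and use Fatou's lemma. Since $\mathbb Ef(r_0)\le C_2(W(\mu,\nu)+\varepsilon)$, we get
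$$
\frac{\mathbb Ef(r_t)}{C_2}\le e^{-\lambda t}\big(W(\mu,\nu)+\varepsilon\big)
+(1-e^{-\lambda t})\frac{2(K+\lambda)}{\lambda}\,\varepsilon+\frac{\kappa J_t}{\lambda\varepsilon}.
$$
Now $f(r)\ge C_1r$ and $1\le2(K+\lambda)/\lambda$, so
$$
W(Q_t^m\mu,Q_t^n\nu)\le Ae^{-\lambda t}W(\mu,\nu)+\frac A\lambda\Big(2(K+\lambda)\varepsilon+\frac{\kappa J_t}{\varepsilon}\Big).
$$
Only the last term depends on $\varepsilon$. Its infimum over $\varepsilon>0$ is $\frac A\lambda\sqrt{8(K+\lambda)\kappa J_t}=q\sqrt{J_t}$. ∎

## 3. Proof of Theorem 1

By assumption, $q<1$.

**Well-posedness.** Solutions of (1) are exactly the solutions of (4) for which $m_t=Q_t^m\mu$ at all times. By Lemma 2 with $\nu=\mu$, the map $m\mapsto(Q_t^m\mu)_{t\le T}$ is a $q$-contraction of the complete space $C([0,T];\mathcal P_1)$, for every $T$. So (1) has a global solution, unique in law. Uniqueness gives $P^*_{t+s}=P_t^*P_s^*$.

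**Contraction.** Apply Lemma 2 with $m_t=P_t^*\mu$ and $n_t=P_t^*\nu$, and put $w(t)=W(m_t,n_t)$. Square the resulting bound, using the convexity inequality $(x+qy)^2\le x^2/(1-q)+qy^2$. This gives
$$
e^{\lambda t}w(t)^2\le\frac{A^2w(0)^2}{1-q}+q\lambda\int_0^te^{\lambda s}w(s)^2\,ds .
$$
Gronwall's lemma yields (3).

**The invariant law.** By (3), $P_T^*$ is a strict contraction of $\mathcal P_1$ for some $T$. Let $\mu^*$ be its unique fixed point. Each $P_t^*\mu^*$ is also fixed by $P_T^*$, so it equals $\mu^*$. Thus $\mu^*$ is the unique invariant law in $\mathcal P_1$. Taking $\nu=\mu^*$ in (3) gives (2). ∎

**Remark on the threshold.** The proof in [HLM] produces the frozen contraction constants $A$ and $\lambda$. When $A>1$ and $K>0$, the threshold it obtains from them is at most $K/(A^{2K/\lambda}-1)$. For fixed $A$ and $\lambda$, this decays exponentially in $K$, whereas $\delta_0$ decays like $1/K$.

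The factor $8$ in $\delta_0$ cannot be replaced by any number below $1$. Indeed, take $b(x,\mu)=-x+\int y\,\mu(dy)$ and $\hat\sigma=0$. The hypotheses hold with $\phi(r)=-r/2$, $K=0$, $A=1$ and $\kappa=\lambda=1/2$. Yet every Gaussian law with covariance $\frac\alpha2I$ is invariant.

## Appendix. The other results of [HLM]

Nothing here is used above. The paper [HLM] also contains the abstract criterion from step 5, and variants for kinetic equations and stable noise (its Theorems 3.6, 4.1 and 4.2). For completeness we record the criterion, with the argument of [HLM]. We then shorten the derivation of the variants from it.

Allow Lévy noise and assume, as in [HLM], that the nonlinear and frozen equations are well posed. Let $Q_t^\mu$ be the evolution of laws with the measure argument frozen at $\mu$. Suppose that each $Q^\mu$ has an invariant law $\Gamma\mu\in\mathcal P_1$, and that for some $c_0\ge1$ and $\lambda_0>0$,
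$$
W(Q_t^\mu\eta,\Gamma\mu)\le c_0e^{-\lambda_0t}W(\eta,\Gamma\mu),\qquad t\ge0,\ \mu,\eta\in\mathcal P_1. \tag{E}
$$
For the three variants, [HLM] obtains (E) from earlier papers. I do not reprove it.

**Proposition 3** ([HLM, Theorem 2.1]). *Assume (E). Let $T>0$ and $k=c_0e^{-\lambda_0T}$.*

*(i) Suppose $W(Q_T^\mu\Gamma\nu,\Gamma\nu)\le G\,W(\mu,\nu)$ for all $\mu,\nu$, with $0\le G<1-k$. Then $P^*$ has a unique invariant law in $\mathcal P_1$.*

*(ii) Let $\nu\in\mathcal P_1$ be invariant for $P^*$. Suppose $W(P_t^*\eta,Q_t^\nu\eta)\le H(t)W(\eta,\nu)$ for all $\eta$ and all $t\le T$, with $H$ bounded and $H(T)<1-k$. Then (2) holds with $\mu^*=\nu$.*

*Proof.* The invariant laws of $P^*$ are the fixed points of $\Gamma$. For (i), the triangle inequality through $Q_T^\mu\Gamma\nu$ gives $W(\Gamma\mu,\Gamma\nu)\le kW(\Gamma\mu,\Gamma\nu)+G\,W(\mu,\nu)$. So $\Gamma$ is a strict contraction.

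For (ii), the triangle inequality through $Q_t^\nu\eta$ gives $W(P_t^*\eta,\nu)\le(H(t)+c_0e^{-\lambda_0t})W(\eta,\nu)$. The factor is bounded on $[0,T]$ and less than $1$ at $T$. Iterating in steps of length $T$ gives (2). ∎

All three variants have the form
$$
dX_t=b(X_t,\mathcal L(X_t))\,dt+\sigma(\mathcal L(X_t))\,dB_{S_t},
$$
on $\mathbb R^{2d}$ in the kinetic cases. Here $S$ is an independent subordinator with $\mathbb E\sqrt{S_t}<\infty$, and $S_t=t$ for Brownian noise. For some $L\ge0$, the coefficients satisfy
$$
2\langle b(x,\mu)-b(y,\nu),x-y\rangle\le L|x-y|^2+\kappa W(\mu,\nu)^2,\qquad
\|\sigma(\mu)-\sigma(\nu)\|^2\le\kappa W(\mu,\nu)^2.
$$

**Corollary 4.** *For such an equation, assume (E). If $\kappa$ is small enough in terms of $c_0,\lambda_0,L$ and the law of $S$, there is a unique invariant law in $\mathcal P_1$, and (2) holds.*

*Proof.* Fix $T$ with $k\le1/4$. Run two solutions, with flows $m$ and $n$ as measure arguments, from the same initial value and with the same noise. Let $Z$ be their difference and $v=\sup_{s\le T}W(m_s,n_s)$.

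Conditionally on $S$, the process $N_t=\int_0^t(\sigma(m_s)-\sigma(n_s))\,dB_{S_s}$ is a square-integrable martingale. Its scalar quadratic variation satisfies $\mathbb E([N]_T\mid S)\le\kappa v^2S_T$. Integration by parts gives
$$
d\big(e^{-Lt}|Z_t|^2\big)\le\kappa v^2\,dt+d[N]_t+2e^{-Lt}\langle Z_{t-},dN_t\rangle .
$$
Localization and Fatou's lemma give $\mathbb E(|Z_t|^2\mid S)\le e^{LT}\kappa v^2(T+S_T)$ for $t\le T$. By Jensen's inequality,
$$
\mathbb E|Z_t|\le\delta v,\qquad \delta:=\sqrt\kappa\,e^{LT/2}\,\mathbb E\sqrt{T+S_T}.
$$

Take $\kappa$ so small that $\delta\le1/(8c_0)$. Then Proposition 3(i) applies with $G=\delta$ and gives $\mu^*$. Next take $m_t=P_t^*\eta$ and $n_t=\mu^*$, with initial law $\eta$. By (E), $v\le\delta v+c_0W(\eta,\mu^*)$, so $v\le2c_0W(\eta,\mu^*)$. Hence Proposition 3(ii) applies with $H=2c_0\delta\le1/4$. ∎

The conditional martingale argument replaces the three approximations in [HLM, Lemma 5.1]: smoothing of the time change, step approximation of $\sigma$, and Yosida approximation of $b$.
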